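# Parametrised surface categories as infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, as an infinite loop space, the classifying space of the cobordism category $\mathrm{Cob}_2(S^1)$ of oriented surface bundles over the circle. Its loop space is the product of two factors. One is a free infinite loop space indexed by the Anosov, pseudo-Anosov and unipotent mapping classes of closed surfaces. The other is obtained from equivariant Madsen–Tillmann spectra by two pushouts involving only spheres and tori. A similar formula holds over every connected base. We deduce the fundamental group and the rational homotopy type of $B\mathrm{Cob}_2(S^1)$, and we compare this space with the one computed by Bianchi, Kranhold and Reinhold.

**Key words.** Cobordism category, surface bundle, free loop space, infinite loop space, reduction system, genus filtration.

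## 1. Introduction

Let $\mathfrak M_{*,1}=\coprod_{g\ge0}\mathfrak M_{g,1}$ be the monoid of moduli spaces of surfaces with one boundary curve, and let $\mathrm{Cob}_2$ be the cobordism category of oriented surfaces. By [MW] and [GMTW], both $\Omega B\mathfrak M_{*,1}$ and $\Omega B\mathrm{Cob}_2$ are equivalent to $\Omega^\infty\mathbf{MTSO}(2)$.

In both objects one can replace surfaces by surface bundles over a fixed space $X$. For the monoid and $X=S^1$, Bianchi, Kranhold and Reinhold [BKR, Thm. 1.1] proved that

$$\Omega B\Lambda\mathfrak M_{*,1}\simeq\Omega^\infty\mathbf{MTSO}(2)\times\Omega^\infty\Sigma^\infty_+\coprod_{n\ge1,\ g\ge0}\mathfrak C_{g,n}/\!\!/(T^n\rtimes\mathfrak S_n).\tag{1}$$

Here $\mathfrak C_{g,n}\subset\Lambda\mathfrak M_{g,n}$ consists of the loops whose monodromy fixes no essential arc, the disc being excluded. They offer (1) as a step towards the classifying space of the whole parametrised category $\mathrm{Cob}_2(S^1)$, which they leave open. We determine that space here.

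### Results

The cyclic group $C_k$ acts on free loop spaces by rotation. The homotopy quotient $\Lambda B\mathrm{Diff}(\Sigma_g)/\!\!/C_k$ classifies bundles over $S^1$ whose fibre consists of $k$ cyclically permuted closed surfaces of genus $g$. Put $\Theta=\mathbb Q\cap(0,\frac12]$. The answer involves the following objects.

- $\mathfrak A_g\subset\Lambda B\mathrm{Diff}(\Sigma_g)$ is the union of the components with Anosov ($g=1$) or pseudo-Anosov ($g\ge2$) monodromy. Each component of $\mathfrak A_g/\!\!/C_k$ is the classifying space of a virtually cyclic group.
- For $m\ne0$, take an affine map permuting $k$ tori cyclically, with return map $(x,y)\mapsto(x+my,y+\frac13)$. Its centraliser among orientation-preserving affine maps is a one-dimensional Lie group $K_{k,m}$.
- $\mathbf P$ is the connective spectrum given by the looped classifying space of the cobordism category of surfaces with a periodic diffeomorphism. By Galatius and Szűcs [GS], the space $\Omega^\infty\mathbf P$ is a colimit of the fixed point spaces $(\Omega^\infty\mathbf{MTSO}(2))^{C_N}$ of genuine equivariant Thom spectra.
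- For rational $\theta$, let $S_{k,\theta}$ be $C_k\times S^2$ with the periodic map $(j,x)\mapsto(j+1,e^{2\pi i\theta/k}x)$. This map commutes with $S^1\times C_k$, so it defines $[S_{k,\theta}]\colon\Sigma^\infty_+B(S^1\times C_k)\to\mathbf P$.
- $\mathfrak U\subset\Lambda B\mathrm{Diff}(\Sigma_1)$ is the component of the constant loops.

**Theorem 1.1.** *There is an equivalence of infinite loop spaces*

$$\Omega B\mathrm{Cob}_2(S^1)\simeq\Omega^\infty\mathbf T\ \times\ \Omega^\infty\Sigma^\infty_+\coprod_{k,g\ge1}\mathfrak A_g/\!\!/C_k\ \times\ \Omega^\infty\Sigma^{\infty+1}_+\coprod_{k\ge1,\ m\ne0,\ \theta\in\Theta}BK_{k,m}.$$

*The spectrum $\mathbf T$ is obtained from $\mathbf P$ by a cofibre sequence and a pushout,*

$$\bigvee_{k\ge1,\ \theta\in\Theta}\Sigma^\infty_+B(S^1\times C_k)\xrightarrow{\,[S_{k,\theta}]-[S_{k,0}]\,}\mathbf P\longrightarrow\mathbf P',\qquad\mathbf T=\mathbf P'\sqcup_{\Sigma^\infty_+\mathfrak B_0}\Sigma^\infty_+\coprod_{k\ge1}\mathfrak U/\!\!/C_k,$$

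*where $\mathfrak B_0\to\coprod_k\mathfrak U/\!\!/C_k$ is a fibration whose fibre is the incidence graph of points and lines in the affine plane $\mathbb Q^2$.*

The space $\mathfrak B_0$ and its map to $\Omega^\infty\mathbf P'$ are constructed in Section 4. A point of the plane gives a periodic representative of the monodromy, and a line gives a way of cutting the torus bundle into annuli. Theorem 4.1 is the corresponding formula for an arbitrary connected base $X$.

The free factor in (1) involves the unstable homology of all moduli spaces: for $g\ge1$, the space $\mathfrak C_{g,1}$ contains a copy of $\mathfrak M_{g,1}$ for each non-zero power of the boundary twist. No moduli space of genus at least two survives in Theorem 1.1.

**Corollary 1.2.** *The group $\pi_1B\mathrm{Cob}_2(S^1)$ is free abelian. It has one generator for each pair of an integer $k\ge1$ and an Anosov or pseudo-Anosov conjugacy class on a closed connected surface, and $\lceil N/2\rceil$ further generators for each period $N\ge1$. For every $n\ge1$, the vector space $\pi_nB\mathrm{Cob}_2(S^1)\otimes\mathbb Q$ has countably infinite dimension.*

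Gluing on a pair of pants defines a map $B\Lambda\mathfrak M_{*,1}\to B\mathrm{Cob}_2(S^1)$, see [BKR, §1]. Its unparametrised counterpart is an equivalence.

**Corollary 1.3.** *On fundamental groups, this map is surjective and its kernel has infinite rank.*

Thus Theorem 1.1 and (1) describe different spaces, and we use (1) only for Corollary 1.3. The spectrum $\mathbf T$ is given as a pushout and not as a wedge, and we do not compute its integral homotopy groups in positive degrees.

### Related work

The idea of filtering the surface category by genus is due to Steinebrunner [St2], building on joint work with Barkan. There it leads to a spectral sequence for the ordinary surface category, and we claim no novelty for Theorem 3.1 when $X$ is a point. Factorisation categories and their double suspensions appear in [St1], and the levelwise freeness of the nerve is the starting point of [BS].

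A bundle need not admit a section, so we cannot perform surgery at points in general position. Our proof of the filtration theorem uses only the uniqueness of disc fillings, and for this reason it applies to bundles and to group actions alike. The graded pieces are then computed with the canonical reduction systems of [BLM] and [Iv], which take the place of the cut locus of [BKR].

One dimension higher, the group $\pi_0B\mathrm{Cob}_3(S^1)$ was computed by Bonahon [Bo] and by Edmonds and Ewing [EdE]. The separation into a periodic and a non-periodic part already occurs in Bonahon's work.

### Outline

Section 2 studies the ways of cutting a closed surface bundle. Section 3 shows that these spaces of cuts control the genus filtration. Section 4 combines the two and proves Theorem 1.1, and Section 5 proves the corollaries. Appendix A treats classifying spaces of finite groups as bases.

## 2. Cuts of surface bundles

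Surfaces are compact, smooth and oriented, and their diffeomorphisms preserve the orientation. Limits, colimits, fibres and quotients are meant in the homotopical sense. We fix a connected CW complex $X$ and put $G=\pi_1X$.

### 2.1. Two cobordism categories

A *$p$-layered surface* is a sequence of composable cobordisms $W_i\colon M_{i-1}\to M_i$, for $1\le i\le p$, between closed oriented 1-manifolds. Its *total surface* is $W_1\cup\dots\cup W_p$, or a thin cylinder on $M_0$ if $p=0$. The moduli spaces $N_p$ of these objects form the nerve of $\mathrm{Cob}_2$, a simplicial $E_\infty$-monoid under disjoint union. We identify categories with their nerves.

**Definition 2.1.** The parametrised category is given by $\mathrm{Cob}_2(X)_p=\mathrm{Map}(X,N_p)$. For a finite group $Q$, let $(\mathrm{Cob}_2^Q)_p$ be the moduli space of $p$-layered surfaces with a smooth $Q$-action. Let $\mathrm{Cob}_2^{\mathrm{fin}}$ be the union of the $\mathrm{Cob}_2^Q$ over all finite quotients $Q$ of $G$.

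Forming associated bundles gives a symmetric monoidal functor $\mathrm{Cob}_2^{\mathrm{fin}}\to\mathrm{Cob}_2(X)$.

**Notation 2.2.** We write $\mathcal D$ for either $\mathrm{Cob}_2(X)$ or $\mathrm{Cob}_2^{\mathrm{fin}}$, and we call the points of $\mathcal D_p$ layered *$G$-surfaces*. For a bundle, words such as "component" and "genus" refer to the fibre, and an *invariant* subsurface is a sub-bundle.

A $G$-surface is *transitive* if $G$ acts transitively on the components of its total surface. It has *type* $(g,d)$ if there are $d$ components, each of genus $g$. Let $\mathcal M_g$ be the moduli space of closed transitive $G$-surfaces of genus $g$. We distinguish the two cases by writing $\mathcal M_g(X)$ and $\mathcal M_g^{\mathrm{fin}}$, and similarly for other spaces.

We use two classical facts. Put $L_0=SO(3)$ and $L_1=T^2\rtimes SL_2(\mathbb Z)$, and for $g\ge2$ let $L_g$ be the mapping class group of $\Sigma_g$.

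**(A)** Let $\Sigma$ be a union of $d$ closed surfaces of genus $g$, and let $L=L_g\wr\mathfrak S_d$. Then $\mathrm{Diff}(\Sigma)\simeq L$, and for finite $Q$ the moduli space of $Q$-actions on $\Sigma$ is $\mathrm{Hom}(Q,L)/\!\!/L$. The same holds for discs and oriented circles with $SO(2)$ in place of $L_g$, and for unoriented circles with $O(2)$.

For the first assertion see [Sm], [EE] and [ES]. For the second, the invariant complex structures of a given action form a contractible space, so we are classifying Riemann surfaces with a $Q$-action. For discs, spheres and tori one then applies uniformisation. For $g\ge2$, the fixed set of a finite group in Teichmüller space is non-empty [Ke] and is again a Teichmüller space, hence contractible.

**(B)** In a possibly punctured surface of negative Euler characteristic, the space of closed 1-submanifolds without null-homotopic components has contractible components. In a torus, this space is weakly equivalent to its subspace of linear submanifolds [Gr].

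Decomposing into orbits, and applying (A) to discs and circles, we obtain the two properties of $\mathcal D$ on which Section 3 rests.

**(F)** Each $\mathcal D_p$ is the free $E_\infty$-monoid on its subspace $\mathcal D_p^{\mathrm{tr}}$ of transitive $G$-surfaces.

**(D)** For each object $M$, the space of morphisms $\varnothing\to M$ that are unions of discs is contractible. The same holds for morphisms $M\to\varnothing$.

### 2.2. The space of cuts

**Definition 2.3.** A *cut* of a closed $G$-surface $E$ is an invariant compact subsurface $A\subseteq E$, possibly $\varnothing$ or $E$. Let $\mathcal F(E)_p$ be the space of chains $z=(A_0\subset\dots\subset A_p)$ of cuts, each contained in the interior of the next. Equivalently, it is the space of factorisations of $E\colon\varnothing\to\varnothing$ into $p+2$ morphisms of $\mathcal D$. The *middle part* of $z$ is the $p$-layered $G$-surface $A_p\setminus\operatorname{int}A_0$. Taking middle parts is a simplicial map $\mathcal F(E)\to\mathcal D$.

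Whenever a construction produces coinciding boundary circles, we separate them along a collar. This is a contractible choice, and it is also how degeneracies are defined.

A monotone operation $A\mapsto A'$ with $A\subseteq A'$ is simplicially homotopic to the identity, through the chains $(A_0,\dots,A_i,A_i',\dots,A_p')$. The same is true if $A'\subseteq A$. In particular, a full subcategory of $\mathcal F(E)$ with a least or a greatest cut is contractible.

**Definition 2.4.** Let $g\ge1$ and $E\in\mathcal M_g$. Let $\mathcal F^{\mathrm{mid}}(E)$ consist of the chains in which every cut has an essential boundary circle. Let $\mathcal F^{\mathrm{ess}}(E)\subseteq\mathcal F^{\mathrm{mid}}(E)$ consist of those in which all boundary circles are essential. We put

$$\partial\mathcal M_g=\operatorname*{colim}_{E\in\mathcal M_g}|\mathcal F^{\mathrm{mid}}(E)|.$$

This space maps to $\mathcal M_g$ with fibres $|\mathcal F^{\mathrm{mid}}(E)|$.

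**Lemma 2.5.** *The inclusion $|\mathcal F^{\mathrm{ess}}(E)|\to|\mathcal F^{\mathrm{mid}}(E)|$ is an equivalence.*

*Proof.* Let $A^\flat\subseteq A$ be obtained by deleting all components that lie in a disc. This operation is monotone and keeps every essential boundary circle, so it deforms $\mathcal F^{\mathrm{mid}}$ to the cuts with $A=A^\flat$.

For such a cut, the disc bounded by an inessential circle of $\partial A$ contains no component of $A$. It is therefore a component of the complement. Let $A^\sharp\supseteq A$ be obtained by adding all complementary components that lie in a disc. This operation is also monotone, and $A^\sharp$ has only essential boundary circles.

Both operations fix $\mathcal F^{\mathrm{ess}}$. They commute with diffeomorphisms, so they apply to bundles and to actions. ∎

### 2.3. Surfaces of higher genus

Let $g\ge2$. By (A), the components of $\mathcal M_g(X)$ are the classifying spaces of the centralisers of the transitive homomorphisms $\rho\colon G\to L_g\wr\mathfrak S_d$. We call $\rho$ *reducible* if it preserves the isotopy class of a non-empty essential multicurve.

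**Proposition 2.6.** *Let $g\ge2$, and let $E\in\mathcal M_g(X)$ have monodromy $\rho$.*

1. *The map $\mathcal M_g^{\mathrm{fin}}\to\mathcal M_g(X)$ is an equivalence onto the components where $\rho(G)$ is finite, and $\partial\mathcal M_g^{\mathrm{fin}}\to\partial\mathcal M_g(X)$ is an equivalence onto their preimage.*
2. *If $\rho$ is irreducible, then $\mathcal F^{\mathrm{ess}}(E)$ is empty.*
3. *If $\rho$ is reducible and $\rho(G)$ is infinite, then $|\mathcal F^{\mathrm{ess}}(E)|$ is contractible.*

*Proof.* Let $\Sigma$ be the fibre of $E$. By (B), the space of essential $p$-chains in $\Sigma$ is homotopy discrete. Hence $\mathcal F^{\mathrm{ess}}(E)_p$ is equivalent to the set of $\rho$-invariant isotopy classes of such chains. This proves 2.

The first half of 1 follows from (A). For the second half, let a finite group $Q$ act on $\Sigma$. The circles of an invariant chain are invariantly cooriented, so they avoid the preimages of the branch points. Invariant chains are thus the same as chains in the punctured quotient, and by (B) they form a homotopy discrete space.

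Choose an invariant hyperbolic metric. Each isotopy class of chains has a standard representative, in which the circles of a parallel family are evenly spaced, symmetrically about their geodesic. If the class is invariant, then so is this representative. Conversely, straightening curves in the quotient orbifold moves any invariant chain equivariantly into standard position. So the two versions of $\mathcal F^{\mathrm{ess}}$ are levelwise equivalent, which proves 1.

For 3 we recall the canonical reduction system. Consider the isotopy classes of essential curves with finite $G$-orbit. They fill a non-empty subsurface $R$ whose isotopy class is invariant. Ascending chains of essential subsurfaces terminate, so finitely many of these curves already fill $R$. If $R=\Sigma$, then a finite-index subgroup of $\rho(G)$ fixes each curve of a filling system, and $\rho(G)$ is finite by the Alexander method [FM, §2.3]. Hence $R\ne\Sigma$. By transitivity, the classes of the boundary circles of $R$ form a non-empty invariant multicurve $\sigma$. It has intersection number zero with every curve of finite orbit.

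Choose disjoint annuli $c\times[-3,3]$ around the curves $c$ of $\sigma$, and put

$$B=\bigcup_c\ c\times([-2,-1]\cup[1,2]).$$

The circles of an invariant chain $z$ have finite orbits. So $z$ can be positioned such that its circles parallel to $c$ lie in $c\times(-1,1)$, and all its other circles miss the annuli.

A system of disjoint essential circles is determined up to isotopy by the classes of the circles and their order within each parallel family. The circles of $\partial B$ are outermost on both sides of their families. Hence the isotopy class of the pair $(z,B)$ depends only on that of $z$. It is invariant, because $\sigma$ is invariant and $B$ is symmetric. The inclusions $A\subseteq A\cup B\supseteq B$ now give simplicial homotopies from the identity of $\mathcal F^{\mathrm{ess}}(E)$ to a constant map. ∎

### 2.4. Tori

A *slope* $s$ on $E\in\mathcal M_1$ is an invariant choice of an isotopy class of unoriented essential curves in each component. Let $\mathcal S$ be the moduli space of pairs $(E,s)$. By (A) we may take $E$ to be affine. Collapsing the linear circles of slope $s$ then gives a closed, unoriented, transitive 1-dimensional $G$-manifold $E/s$.

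Let $\mathcal O$ be the moduli space of such 1-manifolds, so that we have a map $\mathcal S\to\mathcal O$. Let $\mathcal O_p$ be the moduli space of such 1-manifolds together with a $p$-chain of cuts, each with non-empty boundary.

**Lemma 2.7.** *The maps $\mathcal O^{\mathrm{fin}}\leftarrow|\mathcal O_\bullet^{\mathrm{fin}}|\to|\mathcal O_\bullet(X)|$ are equivalences.*

*Proof.* The boundary points of a chain subdivide the 1-manifold into a finite graph. Its diffeomorphism group has contractible components. Both $\mathcal O_p^{\mathrm{fin}}$ and $\mathcal O_p(X)$ therefore classify the induced actions of $G$ on this graph, and the second map is a levelwise equivalence.

For the first map, fix a finite action on a 1-manifold $C$. We must show that its simplicial space $\mathcal F$ of chains has contractible realisation. For a non-empty finite union $P$ of generic orbits, let $\mathcal F_P$ consist of the chains whose boundary points avoid $P$. The $\mathcal F_P$ form a levelwise open cover, and $\mathcal F_P\cap\mathcal F_{P'}=\mathcal F_{P\cup P'}$. So $|\mathcal F|$ is the colimit of the $|\mathcal F_P|$ over a contractible poset.

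In $\mathcal F_P$ we may push all boundary points out of a fixed invariant neighbourhood of $P$. Let $B$ be a smaller closed invariant neighbourhood. Then $A\subseteq A\cup B\supseteq B$ contracts $\mathcal F_P$. ∎

**Proposition 2.8.** *There are compatible equivalences*

$$\partial\mathcal M_1^{\mathrm{fin}}\simeq\mathcal S^{\mathrm{fin}},\qquad\partial\mathcal M_1(X)\simeq\mathcal S(X)\times_{\mathcal O(X)}\mathcal O^{\mathrm{fin}}.$$

*Proof.* An essential chain determines a slope $s$. The space of chains of slope $s$ is equivalent to the space of *linear* chains, those pulled back from $E/s$. For bundles, this follows by applying (B) to the fibre and taking sections. For actions, apply (B) to the quotient, which is a torus or a sphere with four branch points.

With Lemma 2.5 we obtain $\partial\mathcal M_1\simeq|\mathcal S\times_{\mathcal O}\mathcal O_\bullet|\simeq\mathcal S\times_{\mathcal O}|\mathcal O_\bullet|$ in both cases. Now apply Lemma 2.7. ∎

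## 3. The genus filtration

In this section we build the spectrum of $\mathcal D$ from closed surfaces, one genus at a time.

### 3.1. Spectra and graded pieces

For a simplicial $E_\infty$-monoid $\mathcal A$, let $\mathbf K(\mathcal A)$ be the connective spectrum of the group completion of $|\mathcal A|$. The functor $\mathbf K$ preserves colimits, and it sends the free monoid on a space $Y$ to $\Sigma^\infty_+Y$. By (F), we have $\mathbf K(\mathcal D)=|[p]\mapsto\Sigma^\infty_+\mathcal D_p^{\mathrm{tr}}|$.

Put $\mathbf C(\mathcal D)=\Sigma^{-1}\mathbf K(\mathcal D)$. By (D), the space $B\mathcal D$ is connected, so $\Omega B\mathcal D\simeq\Omega^\infty\mathbf C(\mathcal D)$.

Let $F_g\mathcal D$ be the simplicial submonoid in which all components of the total surface have genus at most $g$. This gives exhaustive filtrations $F_g\mathbf K$ and $F_g\mathbf C$. A closed surface is a loop at $\varnothing$, so we have maps $\iota_g\colon\Sigma^\infty_+\mathcal M_g\to F_g\mathbf C$.

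**Theorem 3.1.** *The map $\iota_0$ is an equivalence. For $g\ge1$ there is a pushout square*

$$\begin{array}{ccc}\Sigma^\infty_+\partial\mathcal M_g&\xrightarrow{\ \tau_g\ }&F_{g-1}\mathbf C\\ \downarrow&&\downarrow\\ \Sigma^\infty_+\mathcal M_g&\xrightarrow{\ \iota_g\ }&F_g\mathbf C,\end{array}$$

*natural with respect to $\mathrm{Cob}_2^{\mathrm{fin}}\to\mathrm{Cob}_2(X)$.*

Consider a subsurface of a transitive $G$-surface of type $(g,d)$, and an orbit of its components, of type $(g',d')$. Then $g'\le g$ and $d\mid d'$. If $g'=g\ge1$, then $d'=d$.

We can therefore define a simplicial $E_\infty$-monoid $\mathcal Y=\mathcal Y^{g,d}$ as follows. The monoid $\mathcal Y_p$ is free on the transitive $p$-layered $G$-surfaces of type $(g,d)$. A simplicial operator acts as in $\mathcal D$ and then discards all orbits of other types. By (F), for $g\ge1$ we have

$$F_g\mathbf K/F_{g-1}\mathbf K\simeq\bigvee_{d\ge1}\mathbf K(\mathcal Y^{g,d}).$$

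### 3.2. Closing up the surfaces

**Construction 3.2.** Let $E$ be closed and transitive of type $(g,d)$. For a chain $z$ in $E$, let $\pi(z)$ be the set of orbits of type $(g,d)$ in the middle part of $z$. An orbit lying between two orbits of type $(g,d)$ has this type too. So a simplicial operator $\alpha$ induces a map $\pi(\alpha^*z)\to\pi(z)$.

Let $\tilde{\mathcal Y}_p$ be the free $E_\infty$-monoid on the triples $(E,z,v)$ with $z\in\mathcal F(E)_p$ and $v\in\pi(z)$. The operator $\alpha$ sends $(E,z,v)$ to the sum of the triples $(E,\alpha^*z,v')$ with $v'\mapsto v$. To make this coherent, regard $\tilde{\mathcal Y}_p$ as the colimit in $E_\infty$-monoids, over all $(E,z)$, of the groupoids of finite sets over $\pi(z)$, with $\alpha$ acting by pullback. We obtain

$$\mathbf K(\tilde{\mathcal Y})\simeq\operatorname*{colim}_E\ \operatorname*{colim}_z\ \mathbb S^{\pi(z)}.\tag{2}$$

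Here $z$ runs over the opposite of the category of simplices of $\mathcal F(E)$, and $\mathbb S^\pi$ is the spectrum of functions from $\pi$ to $\mathbb S$. Sending $(E,z,v)$ to $v$ defines a map $\tilde{\mathcal Y}\to\mathcal Y$.

To see that this map is an equivalence on realisations, we need a fibrewise criterion.

**Lemma 3.3.** *Let $Z\to Y$ be a map of simplicial spaces. For $y\in Y_p$, let $Z^y$ be the $(p+1)$-fold simplicial space whose value at $([n_0],\dots,[n_p])$ is the fibre over the degeneracy of $y$ along $[n_0]*\dots*[n_p]\to[p]$. If all $|Z^y|$ are contractible, then $|Z|\to|Y|$ is an equivalence.*

*Proof.* The space $Y$ is the colimit of its simplices, and colimits are stable under pullback. It thus suffices to show that $|\Delta^p\times_YZ|$ is contractible for each $y\in Y_p$. This space is the colimit, over $\alpha\in(\Delta_{/[p]})^{\mathrm{op}}$, of the fibres over $\alpha^*y$.

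Sending $\alpha$ to its image is a cartesian fibration from $\Delta_{/[p]}$ to the poset of non-empty subsets $S\subseteq[p]$. The cartesian lifts are given by restricting $\alpha$ to preimages, and the fibre over $S$ is the product of $\#S$ copies of $\Delta$. So we may first take the colimit over each fibre, which gives $|Z^{y|S}|\simeq*$. The poset is contractible, and the claim follows. ∎

**Lemma 3.4.** *The map $|\tilde{\mathcal Y}|\to|\mathcal Y|$ is an equivalence.*

*Proof.* We apply Lemma 3.3. The fibre over a sum of generators is the product of the fibres over the summands. So it is enough to consider a transitive $V\in\mathcal Y_p$, with incoming boundary $M_0$ and outgoing boundary $M_p$.

Let $(E,z,v)$ lie over a degeneracy of $V$. Since $V$ and $E$ have the same type, each component of $E$ contains exactly one component of $V$, and this component has full genus. Hence $E=D^-\cup V\cup D^+$, where $D^-$ and $D^+$ are unions of discs bounded by $M_0$ and $M_p$. By (D), they are unique up to contractible choice.

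What remains of the data is the restriction of $z$ to these discs. It is a chain in the category $\mathcal T^-$ of cuts of $D^-$ that contain a neighbourhood of $\partial D^-$, together with a chain in the category $\mathcal T^+$ of cuts of $D^+$ that avoid $\partial D^+$. With $\mathcal T=\mathcal T^-\times\mathcal T^+$, the multisimplicial fibre is therefore

$$([n_0],\dots,[n_p])\longmapsto\mathcal T([n_0]*\dots*[n_p]).$$

For fixed $[m]$, the simplicial space $[n]\mapsto\mathcal T([n]*[m])$ is split augmented over $\mathcal T([m])$. Realising one variable at a time thus gives $|\mathcal T|$. This space is contractible, because $\mathcal T^-$ has the greatest cut $D^-$ and $\mathcal T^+$ has the least cut $\varnothing$. ∎

### 3.3. Proof of the filtration theorem

*Proof of Theorem 3.1 for $g\ge1$.* Let $E\in\mathcal M_g$. Call a cut *large* if it has a component of genus $g$, and *small* if its complement has one. No cut is both.

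A connected subsurface of genus $g$ has only inessential boundary circles. Conversely, any system of disjoint inessential circles has a complementary region of genus $g$. It follows that a cut is large or small exactly when it has no essential boundary circle. Applying the converse to $\partial A_0\cup\partial A_p$, we also see that $\pi(z)$ is a point if $A_0$ is small and $A_p$ is large. Otherwise $\pi(z)$ is empty.

Let $\mathcal F'(E)$ be the simplicial subspace of chains with $\pi(z)=\varnothing$. It is the union of the chains with no large cut and the chains with no small cut. The first subspace contracts to $\varnothing$, the second contracts to $E$, and their intersection is $\mathcal F^{\mathrm{mid}}(E)$. Hence $|\mathcal F'(E)|$ is, naturally in $E$, the unreduced suspension of $|\mathcal F^{\mathrm{mid}}(E)|$ with poles $\varnothing$ and $E$.

Let $Z$ and $Z'$ be the colimits over $E\in\mathcal M_g$ of $|\mathcal F(E)|$ and $|\mathcal F'(E)|$. Taking middle parts gives a square

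$$\begin{array}{ccc}\Sigma^\infty_+Z'&\longrightarrow&F_{g-1}\mathbf K\\ \downarrow&&\downarrow\\ \Sigma^\infty_+Z&\longrightarrow&F_g\mathbf K.\end{array}$$

By (2), the map on vertical cofibres is $\bigvee_d\mathbf K(\tilde{\mathcal Y}^{g,d})\to\bigvee_d\mathbf K(\mathcal Y^{g,d})$. It is an equivalence by Lemma 3.4, so the square is a pushout.

Both poles have empty middle part, so we may collapse them to the base point. This turns $Z'$ into $\Sigma(\partial\mathcal M_g)_+$. Since $|\mathcal F(E)|$ is contractible, it turns $Z$ into $\Sigma(\mathcal M_g)_+$. The suspension coordinate of the latter is the edge $\varnothing\subset E$, whose middle part is the loop $E$. Desuspending gives the required square and defines $\tau_g$. Every step is natural. ∎

*Proof of Theorem 3.1 for $g=0$.* For a normal subgroup $G'\le G$ of finite index, let $\mathcal D[G']\subseteq\mathcal D$ consist of the layered $G$-surfaces in which $G'$ preserves every component of every $M_i$ and $W_i$. These subcategories exhaust $\mathcal D$. They satisfy (F) and (D), and Section 3.2 applies to them unchanged. So we may replace $\mathcal D$ by $\mathcal D[G']$.

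Now only finitely many degrees $d$ occur. The conditions $d\ge d_0$ define finite filtrations of the source and the target of $\iota_0$. The graded pieces of $F_0\mathbf K$ are the spectra $\mathbf K(\mathcal Y^{0,d})$. By (2) and Lemma 3.4, it suffices to show the following for each $E$ of type $(0,d)$: the colimit of $\mathbb S^{\pi(z)}$ over $\mathcal F(E)$ agrees with its colimit over the edge $\Delta^1=\{\varnothing\subset E\}$. Indeed, the latter is $\Sigma\mathbb S$ and represents the loop $E$.

Let $\pi^-(z)$ and $\pi^+(z)$ be the sets of orbits of type $(0,d)$ in $A_p$ and in $E\setminus\operatorname{int}A_0$. Fix one sphere of $E$, with stabiliser $H\le G$. The circles of $z$ in this sphere have a finite dual tree $T$, on which $H$ acts without inversions. Write $T=T^-\cup T^+$, where $T^-$ corresponds to $A_p$ and $T^+$ to $E\setminus\operatorname{int}A_0$. Then $T^-\cap T^+$ corresponds to the middle part.

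Orbits of degree $d$ correspond to $H$-invariant components, and every invariant subtree has a contractible fixed set. Hence the square of sets

$$\begin{array}{ccc}\pi(z)&\longrightarrow&\pi^-(z)\\ \downarrow&&\downarrow\\ \pi^+(z)&\longrightarrow&*\end{array}$$

is equivalent to the square expressing $T^H=(T^-)^H\cup(T^+)^H$. It is thus a homotopy pushout, and we obtain a natural cofibre sequence

$$\mathbb S\longrightarrow\mathbb S^{\pi^-(z)}\vee\mathbb S^{\pi^+(z)}\longrightarrow\mathbb S^{\pi(z)}.$$

The colimit of the first term is $\mathbb S$, both over $\mathcal F(E)$ and over $\Delta^1$. The spectrum $\mathbb S^{\pi^-(z)}$ depends only on $A_p$ and vanishes for $A_p=\varnothing$. Prepending $\varnothing$ to a chain is therefore an extra degeneracy, and both colimits of $\mathbb S^{\pi^-(z)}$ vanish. Appending $E$ shows the same for $\mathbb S^{\pi^+(z)}$. So the two colimits of the third term agree. ∎

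### 3.4. A null-homotopy in genus one

A *coorientation* of a slope $s$ is an invariant orientation of $E/s$.

**Lemma 3.5.** *For $\mathcal D=\mathrm{Cob}_2(X)$, the map $\tau_1$ is null-homotopic on the covering space of $\partial\mathcal M_1(X)$ given by the coorientations of the slope.*

*Proof.* Let $J\subset\mathrm{Cob}_1$ be the simplicial submonoid of layered oriented 1-manifolds without closed components. The quotient $\mathbf K(\mathrm{Cob}_1)/\mathbf K(J)$ is the suspension spectrum of the pointed homotopy orbits of $|\mathcal F(S^1)|/|\mathcal F'(S^1)|$. Here $\mathcal F'(S^1)$ consists of the chains with $A_0\ne\varnothing$ or $A_p\ne S^1$. As above, $|\mathcal F'(S^1)|$ is the suspension of the space of chains of cuts with non-empty boundary, and this is contractible by Lemma 2.7. So $\mathbf K(J)\simeq\mathbf K(\mathrm{Cob}_1)$. By [GMTW] and [Ng], the latter is $\mathbb S$, generated by a positively oriented point.

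Let $\mathcal J$ classify bundles over $X$ of 1-manifolds as in $J$, equipped with an oriented circle bundle. Taking total spaces gives a map $\mathcal J\to F_0\mathcal D$. An oriented layered interval is contractible and has contractible diffeomorphism group. Hence $\mathcal J_p$ is free on the product of $\mathcal D_0^{\mathrm{tr}}$ with the set of connected elements of $J_p$, and the simplicial operators act on the second factor only. Therefore

$$\mathbf K(\mathcal J)\simeq\Sigma^\infty_+\mathcal D_0^{\mathrm{tr}}\wedge\mathbf K(J)\simeq\Sigma^\infty_+\mathcal D_0^{\mathrm{tr}}.$$

Under this equivalence, $\mathbf K(\mathcal J)\to F_0\mathbf K$ is the inclusion of the objects. The disc fillings of (D) provide a null-homotopy of it.

Finally, $\Sigma\tau_1$ is induced by taking middle parts of chains that consist of linear cuts and at most one of the two poles. If the slope is cooriented, these middle parts are circle bundles over unions of oriented intervals in $E/s$. So $\Sigma\tau_1$ factors through $\mathbf K(\mathcal J)$ on the covering space. ∎

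## 4. The parametrised category as a pushout

We now compare the genus filtrations of $\mathbf P=\mathbf C(\mathrm{Cob}_2^{\mathrm{fin}})$ and $\mathbf C=\mathbf C(\mathrm{Cob}_2(X))$.

### 4.1. An arbitrary base

Let $\mathfrak I(X)\subset\coprod_{g\ge2}\mathcal M_g(X)$ be the union of the components whose monodromy is infinite and irreducible. An infinite irreducible subgroup of a mapping class group contains a pseudo-Anosov element, and such an element has virtually cyclic centraliser [Iv]. So each component of $\mathfrak I(X)$ is the classifying space of a finite or virtually cyclic group.

Let $\mathfrak B(X)$ be the pushout of

$$\mathcal M_1^{\mathrm{fin}}\longleftarrow\mathcal S^{\mathrm{fin}}\longrightarrow\mathcal S(X)\times_{\mathcal O(X)}\mathcal O^{\mathrm{fin}}.$$

It maps to $\mathcal M_1(X)$. We define

$$\mathbf P'=\mathbf P\sqcup_{\Sigma^\infty_+\mathcal M_0^{\mathrm{fin}}}\Sigma^\infty_+\mathcal M_0(X),\qquad\mathbf P''=\mathbf P'\sqcup_{\Sigma^\infty_+\mathfrak B(X)}\Sigma^\infty_+\mathcal M_1(X).$$

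The map $\Sigma^\infty_+\mathfrak B(X)\to\mathbf P'$ is $\iota_1$ on $\mathcal M_1^{\mathrm{fin}}$. On the other end, which is $\partial\mathcal M_1(X)$ by Proposition 2.8, it is $\iota_0^{-1}\tau_1$. The square of Theorem 3.1 for $\mathrm{Cob}_2^{\mathrm{fin}}$ provides the homotopy between the two on $\mathcal S^{\mathrm{fin}}$.

**Theorem 4.1.** *For every connected CW complex $X$, there is an equivalence of infinite loop spaces*

$$\Omega B\mathrm{Cob}_2(X)\simeq\Omega^\infty\mathbf P''\times\Omega^\infty\Sigma^\infty_+\mathfrak I(X).$$

*Proof.* Theorem 3.1 identifies $\mathbf P'$ with $\mathbf P\sqcup_{F_0\mathbf P}F_0\mathbf C$. Together with Proposition 2.8, it also shows that $F_1\mathbf C$ is obtained from $F_1\mathbf P\sqcup_{F_0\mathbf P}F_0\mathbf C$ by attaching $\Sigma^\infty_+\mathcal M_1(X)$ along $\Sigma^\infty_+\mathfrak B(X)$. Hence $\mathbf P''\simeq\mathbf P\sqcup_{F_1\mathbf P}F_1\mathbf C$.

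The maps $\iota_g$ now give a map $\mathbf P''\vee\Sigma^\infty_+\mathfrak I(X)\to\mathbf C$. It preserves the genus filtrations and is an equivalence on $F_1$. For $g\ge2$, the $g$th graded piece of the target is $\Sigma^\infty(\mathcal M_g(X)/\partial\mathcal M_g(X))$. This is a wedge over the components of $\mathcal M_g(X)$, and Proposition 2.6 identifies the summands.

- The components with finite monodromy contribute the $g$th graded piece of $\mathbf P$.
- The components of $\mathfrak I(X)$ contribute their suspension spectra.
- All other components contribute nothing.

So the map is an equivalence on all graded pieces. The filtrations are exhaustive, so it is an equivalence. ∎

### 4.2. The circle

We use the following observation twice. Let $Z$ be the double mapping cylinder of $Z_0\leftarrow F\to Z_{1/2}$, parametrised by $[0,\frac12]$. Let $Z_{\mathbb Q}$ be the disjoint union of its slices at the rational points.

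$(*)$ Up to equivalence under $Z_{\mathbb Q}$, the space $Z$ is obtained from $Z_{\mathbb Q}$ by attaching, for each $\theta\in\Theta$, a cylinder $F\times[0,\theta]$ between the slices at $0$ and $\theta$.

Indeed, the cylinders with $\theta<\frac12$ collapse onto $Z_0$, and the remaining one forms $Z$.

*Proof of Theorem 1.1.* We apply Theorem 4.1 with $X=S^1$. By the Nielsen–Thurston classification, $\mathfrak I(S^1)=\coprod_{k\ge1,\,g\ge2}\mathfrak A_g/\!\!/C_k$.

By (A), the degree $k$ part of $\mathcal M_g(S^1)$ is the homotopy quotient, by conjugation, of the space of those $f\in L_g\wr\mathfrak S_k$ that permute the components cyclically. To obtain $\mathcal M_g^{\mathrm{fin}}$, we replace this space by the disjoint union of its conjugacy classes of finite order. The same description applies to $\mathcal O$, with $O(2)$ in place of $L_g$. Passing from $f$ to its return map shows that the fibres of these comparison maps do not depend on $k$.

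*Spheres.* The conjugacy class of $f$ is determined by the rotation angle $\theta\in[0,\frac12]$ of its return map. For $0<\theta<\frac12$ the centraliser is $S^1\times C_k$. Thus the degree $k$ part of $\mathcal M_0(S^1)$ is a double mapping cylinder $Z$ with $F=B(S^1\times C_k)$, and the degree $k$ part of $\mathcal M_0^{\mathrm{fin}}$ is $Z_{\mathbb Q}$. By $(*)$, the spectrum $\mathbf P'$ is the cofibre stated in the theorem.

*Tori.* We compute the fibre of $\mathfrak B(S^1)\to\mathcal M_1(S^1)$ over a bundle whose return map has linear part $A\in SL_2(\mathbb Z)$. First consider $\mathcal M_1^{\mathrm{fin}}\to\mathcal M_1(S^1)$.

- If $A$ has infinite order, its fibre is empty.
- If $A\ne1$ has finite order, its fibre is contractible, because the coset $T^2A$ is a single orbit under conjugation by $T^2$.
- If $A=1$, its fibre is that of $(\mathbb Q/\mathbb Z)^2\to T^2$, which is $\mathbb Q^2$.

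In the same way, $\mathcal O^{\mathrm{fin}}\to\mathcal O(S^1)$ has fibre $\mathbb Q$ over rotations and contractible fibre over reflections. Writing $U_m=\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$, we obtain the following table.

| $A$, up to conjugacy | fibre of $\mathcal M_1^{\mathrm{fin}}$ | slopes | fibre of $\partial\mathcal M_1(S^1)$ | fibre of $\mathfrak B(S^1)$ |
|---|---|---|---|---|
| Anosov | $\varnothing$ | none | $\varnothing$ | $\varnothing$ |
| order $3$, $4$, $6$ | $*$ | none | $\varnothing$ | $*$ |
| $-1$ | $*$ | all | $\mathbb P^1(\mathbb Q)$ | $*$ |
| $-U_m$, $m\ne0$ | $\varnothing$ | one | $*$ | $*$ |
| $U_m$, $m\ne0$ | $\varnothing$ | one | $\mathbb Q$ | $\mathbb Q$ |
| $1$ | $\mathbb Q^2$ | all | $\coprod_s\mathbb Q^2/s$ | incidence graph |

In the last row, $\coprod_s\mathbb Q^2/s$ is the set of affine lines in $\mathbb Q^2$. The fibre of $\mathcal S^{\mathrm{fin}}$ is the set of pairs of a point and a slope, that is, the set of incidences.

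Let $\mathfrak B_0$ be the part of $\mathfrak B(S^1)$ over the components with $A=1$. Attaching these components to $\mathbf P'$ produces $\mathbf T$. The three rows with contractible fibre change nothing. The first row adds the wedge summand $\Sigma^\infty_+\coprod_k\mathfrak A_1/\!\!/C_k$.

It remains to treat the component $Z$ of degree $k$ with $A=U_m$. Its return maps have the form $(x,y)\mapsto(x+my+a,y+b)$. Let $\tilde Z\to Z$ be the double cover on which the slope is cooriented. The rotation number $b$ defines a fibration $\tilde Z\to\mathbb R/\mathbb Z$. Conjugation by translations acts transitively on the values of $a$, so the fibre is $BK_{k,m}$. The deck transformation covers $b\mapsto-b$.

Hence $Z$ is a double mapping cylinder over $[0,\frac12]$ with $F=BK_{k,m}$. By Proposition 2.8, the part of $\mathfrak B(S^1)$ over $Z$ is $Z_{\mathbb Q}$. By $(*)$, attaching $Z$ amounts to attaching one cylinder on $BK_{k,m}$ for each $\theta\in\Theta$. Both ends of each cylinder carry a coorientation, so both attaching maps are null-homotopic by Lemma 3.5. Each cylinder therefore adds a wedge summand $\Sigma^{\infty+1}_+BK_{k,m}$. ∎

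## 5. Homotopy groups and the comparison map

By Theorem 3.1, the group $\pi_1B\mathcal D=\pi_0\mathbf C(\mathcal D)$ is generated by the classes of closed $G$-surfaces. Suppose that $E=W_1\cup_MW_2$. Let $\hat W_i$ be $W_i$ capped off with discs, and let $\hat M$ be the union of the two disc fillings of $M$. Inserting the disc fillings into the loop $E$ gives

$$[E]=[\hat W_1]+[\hat W_2]-[\hat M].\tag{3}$$

From now on $X=S^1$. Let $V_N$ be the kernel of the homomorphism $\mathbb Z[\mathbb Z/N\setminus\{0\}]\to\mathbb Z/N$ given by $[a]\mapsto a$. For a closed transitive periodic surface $(\Sigma,f)$ of order $N$, put $e=\chi(\Sigma/f)/2$. Let $\beta\in V_N$ be the formal sum of the local monodromies at the branch points of $\Sigma\to\Sigma/f$.

**Lemma 5.1.** *The invariants $(e,\beta)$ define an isomorphism $\pi_0\mathbf P\cong\bigoplus_{N\ge1}(\mathbb Z\oplus V_N)$.*

*Proof.* The order of $f$ does not change on passing to an orbit of subsurfaces or of circles. For each order, the Euler characteristic of the quotient and the sum of the local monodromies are additive under composition of cobordisms. So the homomorphism is well defined.

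The surface $S_{N,0}$ has invariants $(1,0)$. Every element of $V_N$ with non-negative coefficients is realised by a branched cover of the sphere, and these elements generate $V_N$. So the homomorphism is surjective.

For injectivity, fix $N$. By (3), connected sum along free orbits satisfies $[\Sigma\#\Sigma']=[\Sigma]+[\Sigma']-[S_{N,0}]$. Also by (3), a connected torus $T$ with a translation of order $N$ has class zero. Summing with $T$ thus makes a transitive surface connected and subtracts $[S_{N,0}]$.

Every combination of surfaces of order $N$ can therefore be written as $[\Sigma]-[\Sigma']$ with $\Sigma$ and $\Sigma'$ connected. By Nielsen's theorem [Ni], periodic maps of closed connected surfaces with the same order, quotient genus and local monodromies are conjugate. So if the invariants of the combination vanish, the combination is zero. ∎

*Proof of Corollary 1.2.* The incidence graph is connected, so $\pi_0\mathbf T=\pi_0\mathbf P'$. This group is the quotient of $\pi_0\mathbf P$ by the elements $[S_{k,\theta}]-[S_{k,0}]$.

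If $\theta\in\Theta$ has denominator $r$, then $S_{k,\theta}$ has order $N=kr$ and invariants $(1,[a]+[-a])$ for some $a\ne0$. The assignment $(k,\theta)\mapsto(N,\{a,-a\})$ is a bijection onto all such pairs, and the elements $[a]+[-a]$ are linearly independent. Lemma 5.1 therefore gives an exact sequence

$$0\longrightarrow\bigoplus_{N\ge1}\mathbb Z\,[S_{N,0}]\longrightarrow\pi_0\mathbf T\longrightarrow\bigoplus_{N\ge1}V_N/\langle[a]+[-a]\rangle\longrightarrow0.$$

The group $\mathbb Z[\mathbb Z/N\setminus\{0\}]/\langle[a]+[-a]\rangle$ has rank $\lfloor(N-1)/2\rfloor$. Its only possible non-zero torsion element is $[N/2]$, which does not come from $V_N$. So the $N$th summand on the right is free of that rank. The first claim now follows from Theorem 1.1.

The group $K_{1,m}$ consists of the maps $(x,y)\mapsto(x+ny+u,y+v)$ with $mv=n/3$ in $\mathbb R/\mathbb Z$. It is a central extension by $S^1$ of a finitely generated abelian group of rank one. Hence $H_j(BK_{1,m};\mathbb Q)\cong\mathbb Q$ for all $j\ge0$. The last factor of Theorem 1.1 thus shows that $\pi_nB\mathrm{Cob}_2(S^1)$ has infinite rank for $n\ge2$. All spectra in the theorem have countable homology, which gives the upper bound. ∎

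*Proof of Corollary 1.3.* A mapping class $\varphi\in\Gamma_{g,1}$ is sent to $[\Sigma_g,\hat\varphi]-[S_{1,0}]$, where $\hat\varphi$ is the induced class on the closed surface. Every mapping class of $\Sigma_g$ arises as some $\hat\varphi$.

Let $\Sigma$ be a closed transitive bundle of degree $k$. After an isotopy, its monodromy permutes $k$ discs, one in each component, and its return map is the identity on them. Along these discs, form the connected sum with a free orbit in a sphere rotated by $2\pi/k$. The result $\Sigma'$ has connected fibre, and (3) gives

$$[\Sigma']-[S_{1,0}]=[\Sigma]-[S_{k,0}].$$

So the right-hand side lies in the image. If $\Sigma$ consists of $k$ tori with trivial return map, then $[\Sigma]=0$ by (3). Hence the image contains $[S_{k,0}]$, and then it contains every $[\Sigma]$.

The non-zero powers of the boundary twist in $\Gamma_{1,1}$ are pairwise non-conjugate and fix no essential arc [BKR, Ex. 2.17 and Lem. A.9]. Under (1), they project to distinct basis elements of $\pi_0$ of the free factor, see [BKR, Thm. 6.5]. They all induce the identity mapping class of the closed torus. Their differences therefore span a subgroup of infinite rank in the kernel. ∎

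## Appendix A. Finite groups

For a finite group $Q$, Theorem 4.1 shows that the difference between smooth $Q$-actions and bundles over $BQ$ comes entirely from spheres.

**Theorem A.1.** *There is a pushout square of spectra*

$$\begin{array}{ccc}\Sigma^\infty_+\mathcal M_0^{\mathrm{fin}}&\longrightarrow&\mathbf C(\mathrm{Cob}_2^Q)\\ \downarrow&&\downarrow\\ \Sigma^\infty_+\mathcal M_0(BQ)&\longrightarrow&\mathbf C(\mathrm{Cob}_2(BQ)).\end{array}$$

*If $Q$ is a $p$-group, the right-hand map is an equivalence after $p$-completion.*

*Proof.* The space $\mathfrak I(BQ)$ is empty. If $L$ is a compact Lie group whose identity component is a torus, then $\mathrm{Hom}(Q,L)/\!\!/L\to\mathrm{Map}(BQ,BL)$ is an equivalence [Re]. This extends to $L=L_1\wr\mathfrak S_d$, because every homomorphism $Q\to\pi_0L$ has finite image.

Hence $\mathcal M_1^{\mathrm{fin}}\simeq\mathcal M_1(BQ)$, $\mathcal S^{\mathrm{fin}}\simeq\mathcal S(BQ)$ and $\mathcal O^{\mathrm{fin}}\simeq\mathcal O(BQ)$. It follows that $\mathfrak B(BQ)\simeq\mathcal M_1(BQ)$, so $\mathbf P''\simeq\mathbf P'$. This gives the square.

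For a $p$-group $Q$ and any compact Lie group $L$, the map $\mathrm{Hom}(Q,L)/\!\!/L\to\mathrm{Map}(BQ,BL)$ is a mod $p$ homology equivalence [DZ]. Applying this to $L=SO(3)\wr\mathfrak S_d$ proves the last claim. ∎
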